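\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[toc,page]{appendix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cost}{\operatorname{cost}}

\title{Infinite Hidden Markov Models: Optimal Posterior Concentration Rates and Inconsistency for the Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian hidden Markov models which fix neither the number of states nor the shape of the emission distributions are widely used, but lack frequentist guarantees. We prove an oracle inequality for the posterior of the infinite hidden Markov model based on the (sticky) hierarchical Dirichlet process. The loss is the Hellinger distance between predictive densities, and the data need not be stationary, mixing or hidden Markov. With Dirichlet process mixtures of Gaussian distributions as emissions, a single prior attains the minimax rate, up to logarithms, for non parametric hidden Markov models with any finite number of states and for Markov processes of any order and any Hölder smoothness. We also prove that this prior does not recover the hidden states. For emission densities of finite smoothness, the number of states used by the posterior grows like a power of the sample size, even when the true number is identifiable. A prior on a finite number of states is inconsistent as well.
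\end{abstract}

\tableofcontents

\section{Introduction}

In a hidden Markov model (HMM), the observations $Y_t$ are independent given an unobserved Markov chain $(X_t)$, and the state $X_t$ determines the law of $Y_t$, called its emission distribution. The classical model requires two choices: a number of states and a parametric family of emission distributions. Bayesian non parametric priors can remove both. The infinite HMM of \citet{BGR02}, formulated by \citet{TJBB06} through the hierarchical Dirichlet process, has countably many states. \citet{FSJW11} add a bias towards self-transitions and let each emission distribution be a Dirichlet process mixture of Gaussian distributions. These models are used to learn the law of a time series and to discover its regimes. We study whether the posterior achieves these two aims.

Existing posterior theory removes one of the two choices at a time. When the number of states is known, \citet{Ve15a} proves consistency with non parametric emissions, and \citet{Ve15b} obtains concentration rates for the density of consecutive observations. Her rates over Hölder classes are minimax, up to logarithms, when the prior on the transition matrix vanishes near the boundary of the simplex or decays there doubly exponentially. \citet{MR24} estimate the transition matrix and the emission densities with a cut posterior, also for a known number of states. When the emissions are parametric, \citet{GR14} obtain rates with an unknown number of states, and \citet{CFK25} prove that the marginal likelihood selects this number consistently. With non parametric emissions, the parameters and the number of states remain identifiable under rank conditions \citep{GCR16,AHL16}, and \citet{Le19} gives consistent frequentist estimators of the number of states. One could therefore expect the posterior to be consistent for it too. We know of no result on this question, and of no posterior concentration rate for the infinite HMM.

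We show that the posterior learns the law of the series at the optimal rate, but does not learn the states.

Our first general result, Theorem \ref{th:oracle}, is an oracle inequality. The posterior of the infinite HMM performs as well as any finite HMM, at a price proportional to the number of \emph{non zero} transitions and mixture components of the latter. It leads to the rate $n^{-\beta/(2\beta+d)}$ for HMMs with $\beta$-smooth emission densities on $\R^d$ and any finite transition matrix. It also leads to the rate $n^{-\beta/(2\beta+d(r+1))}$ for Markov processes of order $r$ with a $\beta$-smooth transition density, although these processes have no finite hidden structure. Both rates hold up to logarithms, both are minimax, and the prior depends on none of the unknown quantities. Switching autoregressions and state space models are covered too.

Our second general result, Theorem \ref{th:split}, holds for every data set. It shows that the posterior tends to split any state whose emission distribution uses many mixture components. For emission densities of finite smoothness, the infinite HMM then uses polynomially many states, and a prior on a finite number $k$ of states gives vanishing posterior mass to each $k$ as soon as it allows $k+1$. Even with the strong penalty $\pi(k)\propto e^{-k^2}$, there are i.i.d.\ data with a $\beta$-smooth density for which the posterior uses $n^{1/(4\beta+2)+o(1)}$ states, each holding a vanishing fraction of the observations. The mechanism differs from the inconsistency of Dirichlet process mixtures for the number of clusters \citep{MH13}, which a prior on a finite number of components repairs. It also differs from the divergence found by \citet{CCB21}, which occurs when no finite number of components can approximate the truth.

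Several ingredients come from earlier work. The change of measure \eqref{eq:transfer} is due to \citet{Ba88}, and our use of Hellinger affinities follows \citet{Wa04} and \citet{Zh06}. \citet{HJW24} use compression bounds to predict finite HMMs without mixing assumptions. \citet{Le21} proves an oracle inequality for penalized maximum likelihood in misspecified HMMs, for mixing data and transition probabilities bounded from below. Transition densities are studied with other priors by \citet{GV07} and \citet{TG07}, and with a loss similar to ours by \citet{Sa14}. The first step of our approximation adapts the deconvolution argument of \citet{KRV10} and \citet{STG13}. The main new steps are a representation of smooth Markov processes by sparse HMMs with Gaussian emissions (Lemma \ref{le:approx}) and the splitting inequality.

Section \ref{se:not} describes the priors and the loss. Section \ref{se:gen} states and proves the two general theorems. Section \ref{se:app} applies them to ergodic processes, to Hölder classes and to the number of states. The remaining proofs are in the appendices.

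\section{Bayesian infinite hidden Markov models and notations}\label{se:not}

The observations $Y=Y_{1:n}=(Y_1,\dots,Y_n)$ take values in $\R^d$. A parameter $\theta=(\mu,Q,f)$ consists of an initial distribution and a transition matrix on a set of positive integers, and of emission densities $f_j$. The likelihood is
\[
p_n^\theta(y)=\sum_{x_{1:n}}\mu_{x_1}\prod_{t<n}Q_{x_tx_{t+1}}\prod_{t\le n}f_{x_t}(y_t).
\]
Fix $\alpha,\gamma,a>0$ and $\kappa\ge0$. We consider two priors on $(\mu,Q)$.
\begin{itemize}
\item[(H)] \emph{Infinite HMM.} Let $w_j=V_j\prod_{i<j}(1-V_i)$, where the $V_j$ are independent Beta$(1,\gamma)$ variables. Given $w$, set $\mu=w$ and draw the rows $Q_{i\cdot}$ independently from the Dirichlet processes $DP(\alpha w+\kappa\delta_i)$.
\item[(F)] \emph{Finite HMM with an unknown number of states.} Draw $k$ from a distribution $\pi$. Given $k$, $\mu$ is uniform on $\{1,\dots,k\}$ and the rows of $Q$ are independent Dirichlet$(\alpha,\dots,\alpha)$ vectors.
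\end{itemize}
Let $\phi_\sigma$ be the centered Gaussian density with covariance $\sigma^2I$, in any dimension, and let $\phi=\phi_1$. Let $G_0$ be a non degenerate Gaussian distribution on $\R^d$. Independently of $(\mu,Q)$, the emission densities are $f_j=\phi_\sigma*P_j$. Here $1/\sigma$ has a gamma distribution and the $P_j$ are i.i.d., independent of $\sigma$, of one of two types.
\begin{itemize}
\item[(G)] \emph{Gaussian emissions:} $P_j$ is a Dirac mass at a point drawn from $G_0$.
\item[(M)] \emph{Mixture emissions:} $P_j\sim DP(aG_0)$.
\end{itemize}
The pair (H), (M) is the model of \citet{FSJW11}, with fixed hyperparameters and with a common bandwidth as in \citet{Ve15b}.

Write $P_j=\sum_cv_{jc}\delta_{z_{jc}}$ in stick-breaking form. Then $Y_t=z_{X_tI_t}+\sigma e_t$, where $I_t$ is drawn from the weights $v_{X_t\cdot}$ and the $e_t$ are independent standard Gaussian vectors. A \emph{cluster} is a non empty level set of $t\mapsto(X_t,I_t)$. We denote by $J$ the number of visited states, by $E$ the number of distinct pairs $(X_t,X_{t+1})$ and by $K$ the number of clusters. State $j$ contains $n_j$ observations and $K_j$ clusters. The joint law of $\theta$, the latent variables and $Y$ is $\PP$, the density of $Y$ under $\PP$ is $m_n$, and the posterior is $\Pi(\cdot\,|Y)$.

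The data come from a law $P^*$, under which $Y_{1:n}$ has a density $p_n^*$. We say that a property holds \emph{a posteriori} if its posterior probability tends to $1$ in $P^*$-probability.

Let $p^\theta_{t,\ell}$ and $p^*_{t,\ell}$ be the conditional densities of $Y_{t+1:t+\ell}$ given $Y_{1:t}$ under $\theta$ and $P^*$. With $h^2(p,q)=1-\int\sqrt{pq}$, our loss is
\[
d_\ell^2(\theta)=\frac1n\sum_{t=0}^{n-\ell}h^2\big(p^\theta_{t,\ell},p^*_{t,\ell}\big).
\]
Let $\bar p^\theta_\ell$ and $\bar p^*_\ell$ be the averages of these conditional densities over $0\le t\le n-\ell$. Since $\|p-q\|_1\le2\sqrt2\,h(p,q)$,
\begin{equation}\label{eq:L1}
\|\bar p^\theta_\ell-\bar p^*_\ell\|_1\le4\,d_\ell(\theta),\qquad n\ge2\ell .
\end{equation}
The function $\bar p_\ell^\theta$ is the density of $\ell$ consecutive observations of the HMM $(Q,f)$ started from the average of the prediction filters $P^\theta(X_{t+1}\in\cdot\,|Y_{1:t})$. It replaces the marginal density of \citet{GR14} and \citet{Ve15b}, which is started from the invariant law of $Q$. We make no claim about concentration of the latter.

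Throughout, $|\cdot|$ is the Euclidean norm, $\mathcal B_n=\{y:\max_t|y_t|\le n\}$, and $\Lambda$ stands for a power of $\log n$ which may change from line to line. In Section \ref{se:gen} and Appendices \ref{ap:mass} and \ref{ap:complex}, $n\ge n_0$, and the constants $n_0,c,C,M$ depend only on the prior. Elsewhere, constants may also depend on $P^*$.

\section{General Theorems}\label{se:gen}

\subsection{Main theorems}

We compare $P^*$ with finite HMMs. A \emph{finite model} $\vartheta$ consists of a sub-probability vector $\mu$ and a substochastic matrix $Q$ on $\{1,\dots,k\}$, a bandwidth $\sigma\le1$, and non empty finite sums $f_j=\sum_cv_{jc}\phi_\sigma(\cdot-z_{jc})$ with $v_{jc}>0$ and $\sum_cv_{jc}\le1$. Under (G), each sum must have a single term. If $Q$ has $E_\vartheta$ positive entries and the sums have $K_\vartheta$ terms in total, we set
\[
\cost(\vartheta)=(E_\vartheta+K_\vartheta)\log n+\sum_{j,c}|z_{jc}|^2+\frac1\sigma .
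\]

\begin{theorem}\label{th:oracle}
Consider the prior {\rm(H)} with emissions {\rm(G)} or {\rm(M)}. For every $P^*$, every $\ell\le n$, every finite model $\vartheta$ and every $\Delta\ge\cost(\vartheta)$,
\[
\EE^*\,\Pi\Big(d_\ell^2(\theta)>M\frac{\ell\Delta\log^2n}{n}\,\Big|\,Y\Big)
\le P^*\big(p_n^*(Y)>e^\Delta p_n^\vartheta(Y)\big)+P^*(Y\notin\mathcal B_n)+7e^{-\Delta}.
\]
\end{theorem}

To obtain a rate, it is thus enough to exhibit one finite model of small cost whose likelihood is close to the true one. No entropy or mixing condition remains to be checked. The cost does not count the zero entries of $Q$, which is essential for Markov processes of order $r\ge2$.

\begin{theorem}\label{th:split}
Consider the emissions {\rm(M)}. The following bounds hold for every data set $y$ and every $u\ge0$.
\begin{itemize}
\item[(i)] Under {\rm(F)}, for every $k_0$ such that $\pi(k_0+1)>0$,
\[
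\Pi\big(k=k_0,\ \max_jK_j\ge u\,\big|\,y\big)\le\frac{\pi(k_0)}{\pi(k_0+1)}\,2^{-u}\,n^{Ck_0}.
\]
\item[(ii)] Under {\rm(H)}, for every $j_0\ge1$,
\[
\Pi\big(J\le j_0,\ K\ge u\,\big|\,y\big)\le2^{-u}\,n^{Cj_0^2}.
\]
\end{itemize}
These bounds remain true for any kernel in place of $\phi_\sigma$ and any base distribution $G_0$.
\end{theorem}

The power of $n$ is the usual price of the transition probabilities of a new state. In parametric HMMs such polynomial penalties are what makes the marginal likelihood consistent. Here they compete with the $2^{K_j}$ ways of sharing the clusters of state $j$ between two states.

\subsection{Proof of Theorem \ref{th:oracle}}

The first lemma bounds the marginal likelihood from below. It is proved in Appendix \ref{ap:mass}.

\begin{lemma}\label{le:mass}
Consider the prior {\rm(H)} with emissions {\rm(G)} or {\rm(M)}.
\begin{itemize}
\item[(i)] If $Q^0$ is a substochastic matrix of size $k\le n$ with $E_0$ positive entries, then
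\[
\Pi\big(\mu_j\ge1/(8k)\text{ and }Q_{ij}\ge(1-1/n)Q^0_{ij}\text{ for all }i,j\le k\big)\ge n^{-C(k+E_0)}.
\]
\item[(ii)] If $\cost(\vartheta)\le n$, then $m_n\ge e^{-C\cost(\vartheta)}p_n^\vartheta$ on $\mathcal B_n$.
\end{itemize}
Statement (ii) also holds under {\rm(F)} if $\vartheta$ has $k$ states and $\pi(k)>0$, with $C$ depending on $k$.
\end{lemma}

The second lemma shows that the prior gives little mass to parameters which can overfit the data. It is proved in Appendix \ref{ap:complex}.

\begin{lemma}\label{le:complex}
Consider the prior {\rm(H)} with emissions {\rm(G)} or {\rm(M)}, and let $\log n\le s\le n^{3/2}$.
\begin{itemize}
\item[(i)] We have $\PP(E+K>Cs\log n)\le3e^{-s}$.
\item[(ii)] There is a function $q\ge0$ on $(\R^d)^n$, with $\int q\le1$, such that
\[
\PP\big(Y\in\mathcal B_n,\ p_n^\theta(Y)>e^{Cs\log^2n}q(Y)\big)\le5e^{-s}.
\]
\end{itemize}
\end{lemma}

We shall use two elementary inequalities several times. For any event $B$ involving $\theta$, the latent variables and $Y$, we have $\PP(B)=\int\Pi(B|y)m_n(y)\,dy$. Therefore
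\begin{equation}\label{eq:transfer}
\EE^*\big[\Pi(B|Y)\,\mathbf 1\{m_n(Y)\ge e^{-R}p_n^*(Y)\}\big]\le e^R\,\PP(B).
\end{equation}
Next, let $(U,Y)$ have density $p(u,y)$, let $q(u,y)\ge0$, and write $p(y)$ and $q(y)$ for the integrals over $u$. Then
\begin{equation}\label{eq:dp}
\Pr\big(p(U,Y)\le e^Rq(U,Y),\ p(Y)>e^{R+s}q(Y)\big)\le e^{-s},
\end{equation}
because this probability is at most $e^R\int q(y)\mathbf 1\{q(y)<e^{-R-s}p(y)\}\,dy$.

\begin{proof}[Proof of Theorem \ref{th:oracle}]
Since $d_\ell\le1$, we may assume $\Delta\le n$. Put $H=nd_\ell^2(\theta)/\ell$. We first show that, for each $\theta$,
\begin{equation}\label{eq:aff}
\int\sqrt{p_n^\theta\,p_n^*}\;e^{H}\le1 .
\end{equation}
For $0\le o<\ell$, let $H_o$ be the sum of $h^2(p^\theta_{t,\ell},p^*_{t,\ell})$ over the $t\le n-\ell$ congruent to $o$ modulo $\ell$. Cut $\{1,\dots,n\}$ into the corresponding blocks $\{t+1,\dots,t+\ell\}$ and at most two incomplete blocks. Factor both densities into conditional densities of successive blocks, and integrate the blocks from last to first. A complete block contributes $(1-h^2)e^{h^2}\le1$, and an incomplete block contributes at most $1$. This proves \eqref{eq:aff} with $H_o$ in place of $H$. As $H$ is the average of the $H_o$, convexity gives \eqref{eq:aff}.

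Let $R=(C+1)\Delta$, with $C$ from Lemma \ref{le:mass}, and let $s=R+\Delta$. Take $q$ and $C$ from Lemma \ref{le:complex}, and put $W=Cs\log^2n+\Delta$. Consider
\[
\mathcal A=\big\{Y\in\mathcal B_n,\ p_n^*(Y)\le e^\Delta p_n^\vartheta(Y),\ q(Y)\le e^\Delta p_n^*(Y)\big\}.
\]
By Markov's inequality, the last condition fails with $P^*$-probability at most $e^{-\Delta}$. On $\mathcal A$ we have $m_n\ge e^{-R}p_n^*$, and the event $\{H>W/2+s\}$ is contained in the union of
\[
B_1=\{Y\in\mathcal B_n,\ p_n^\theta>e^{W-\Delta}q\}
\quad\text{and}\quad
B_2=\{p_n^\theta\le e^Wp_n^*,\ H>W/2+s\}.
\]
Lemma \ref{le:complex} gives $\PP(B_1)\le5e^{-s}$. On $B_2$ we have $p_n^\theta\le e^{H-s}\sqrt{p_n^\theta p_n^*}$, so that $\PP(B_2)\le e^{-s}$ by \eqref{eq:aff}. Hence, by \eqref{eq:transfer},
\[
\EE^*\big[\Pi(H>W/2+s\,|Y)\mathbf 1_{\mathcal A}\big]\le6e^{R-s}=6e^{-\Delta}.
\]
Finally $W/2+s\le M\Delta\log^2n$ for a suitable $M$.
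\end{proof}

\subsection{Proof of Theorem \ref{th:split}}

Let $\mathcal C$ be the partition of $\{1,\dots,n\}$ into clusters. Given a hidden path $x$ which is constant on the blocks of $\mathcal C$, the Chinese restaurant formula shows that $\mathcal C$ has probability
\[
\prod_j\frac{\Gamma(a)}{\Gamma(a+n_j)}\;\prod_{b\in\mathcal C}a\,(|b|-1)!\,.
\]
The second product does not involve $x$. Neither does the law of $Y$ given $(x,\mathcal C)$, since the locations of the clusters are i.i.d. Given $\mathcal C$ and $y$, the posterior probability of such a path is therefore proportional to
\begin{equation}\label{eq:weight}
\omega(x)=\Psi(x)\prod_j\frac{\Gamma(a)}{\Gamma(a+n_j)},
\end{equation}
where $\Psi(x)$ is its prior probability. We prove both bounds conditionally on $\mathcal C$. The kernel and $G_0$ play no further role.

Let $N_{ij}$ be the number of transitions from $i$ to $j$ in $x$, with margins $N_{i\cdot}$ and $N_{\cdot j}$, and let
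\[
F(x)=\frac{\prod_{i,j}N_{ij}!}{\prod_iN_{i\cdot}!\,\prod_jN_{\cdot j}!}.
\]
We claim that if $x$ is obtained from $x'$ by merging states, then
\begin{equation}\label{eq:mono}
F(x')\ge F(x).
\end{equation}
Indeed, let $g$ be a uniformly random bijection from $\{1,\dots,n-1\}$ to $\{2,\dots,n\}$. The table of counts of the pairs $(x_t,x_{g(t)})$ equals $(N_{ij})$ with the hypergeometric probability $1/((n-1)!\,F(x))$. This event is implied by the corresponding event for $x'$, which gives \eqref{eq:mono}.

Write $[b]_N=\Gamma(b+N)/(\Gamma(b)N!)$. For $b>0$ and $0\le N\le n$, the product form of this quantity gives
\begin{equation}\label{eq:binom}
\min(1,b/n)\le[b]_N\le(en)^b,\qquad 1\le\frac{[(k+1)\alpha]_N}{[k\alpha]_N}\le n^C .
\end{equation}
Note also that $1\le n_j!/N_{\cdot j}!\le n$.

\emph{Proof of (i).} Under (F), we include $k$ in the description of the path. Integrating out the rows of $Q$ turns \eqref{eq:weight} into
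\[
\omega(k,x)=\frac{\pi(k)}k\,F(x)\,\frac{\prod_{i,j}[\alpha]_{N_{ij}}}{\prod_i[k\alpha]_{N_{i\cdot}}}\,\prod_j\frac{N_{\cdot j}!}{n_j!\,[a]_{n_j}}.
\]
Fix $j\le k$, and form $x'$ by giving the label $k+1$ to any subset of the clusters of state $j$. We compare $\omega(k+1,x')$ with $\omega(k,x)$ using \eqref{eq:binom}. Only $O(k)$ of the factors $[\alpha]_{N_{ii'}}$ change, each by at most a factor $n^C$. The denominators of rows $j$ and $k+1$ account for a factor $n^{O(k)}$, and each of the other $k-1$ denominators changes by at most $n^C$. The last product changes by at most $n^C$. With \eqref{eq:mono}, we obtain
\[
\omega(k+1,x')\ge\frac{\pi(k+1)}{\pi(k)}\,n^{-Ck}\,\omega(k,x).
\]
There are $2^{K_j}$ subsets, and for fixed $j$ the path $x'$ determines both $x$ and the subset. Summing over the paths $x$ with $K_j\ge u$, and then over $j\le k$, proves (i).

\emph{Proof of (ii).} Under (H), we identify paths which differ only by their labels. We first show that a path with $J$ states satisfies
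\begin{equation}\label{eq:Psi}
n^{-CJ^2}\le\Psi(x)\,\frac{\prod_iN_{i\cdot}!}{\prod_{i,j}N_{ij}!}\le n^{J}.
\end{equation}
For the lower bound, label the states $1,\dots,J$ and apply Lemma \ref{le:mass}(i) to $Q^0_{ij}=N_{ij}/N_{i\cdot}$, with $0/0=0$. Then use the standard multinomial bound
\[
\prod_j(N_{ij}/N_{i\cdot})^{N_{ij}}\ge(n+1)^{-J}\,\frac{\prod_jN_{ij}!}{N_{i\cdot}!}.
\]
For the upper bound, fix $(\mu,Q)$ and sum the probability of $x$ over all labelings. Set aside the initial factor and the $J-1$ transitions by which a state is first entered, and let $N'$ count the other transitions. For each labeling, the product of these other factors is at most
\[
\frac{\prod_{i,j}N'_{ij}!}{\prod_iN'_{i\cdot}!}\le n^J\,\frac{\prod_{i,j}N_{ij}!}{\prod_iN_{i\cdot}!},
\]
because multinomial probabilities are at most $1$. The factors set aside form a tree. Summing their product over the labels, leaves first, gives at most $1$. This proves \eqref{eq:Psi}.

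It follows from \eqref{eq:binom} and \eqref{eq:Psi} that $n^{-CJ^2}\le\omega(x)/F(x)\le n^{CJ^2}$. We may assume $j_0\le n$. A path $x$ with $J\le j_0$ states has $2^{K-J}$ refinements $x'$ in which the clusters of each state are divided into at most two groups. By \eqref{eq:mono}, each of them satisfies $\omega(x')\ge n^{-Cj_0^2}\omega(x)$. A given $x'$ has at most $2j_0$ states, so it arises from at most $j_0^{2j_0}$ paths $x$. Summing over $x$ proves (ii).\hfill$\qed$

\section{Applications}\label{se:app}

We use the following tail condition on a process $(Z_t)$, for some $L\ge3$:
\begin{itemize}
\item[(T)] $P^*(|Z_t|>u)\le L\exp(-u^{1/L})$ for all $t\ge1$ and $u>0$.
\end{itemize}
We do not try to optimize the powers of $\log n$.

\subsection{Ergodic processes--Consistency}

The infinite HMM is weakly consistent for every ergodic process with light tails and a finite entropy rate. No smoothness and no rate of mixing are needed.

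\begin{theorem}\label{th:cons}
Let $(Y_t)$ be stationary and ergodic. Assume that it satisfies {\rm(T)} and that the Kullback--Leibler divergence $KL(p_n^*,\phi^{\otimes n})$ is $O(n)$. Consider the prior {\rm(H)} with emissions {\rm(G)} or {\rm(M)}. Then for every $\ell$, every bounded measurable $g$ and every $\eta>0$, we have $|\int g\,(\bar p_\ell^\theta-p_\ell^*)|\le\eta$ a posteriori.
\end{theorem}

This theorem and the results of Section \ref{se:holder} are proved in Appendix \ref{ap:rates}.

\subsection{Markov and hidden Markov processes--Adaptivity to Hölder classes}\label{se:holder}

Let $r\ge0$, $D\ge d$ and $\beta>0$. For $x\in(\R^D)^r$, let $|x|$ be the largest norm of its $r$ blocks. We denote by $\mathcal K(\beta,L,r,D)$ the set of positive transition densities $q(x,z)$ from $(\R^D)^r$ to $\R^D$ such that
\begin{itemize}
\item[(K1)] for every $R\ge1$, the $\beta$-Hölder norm of $\log q$ on the ball of radius $R$ is at most $LR^L$;
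\item[(K2)] $q(x,z)\le L\exp(-|z|^{1/L})$ whenever $|z|\ge L(1+|x|)^L$.
\end{itemize}
The Hölder norm includes the supremum norms of the function and of its derivatives up to order $\lfloor\beta\rfloor$, the largest integer strictly below $\beta$. For $r=0$, the elements of this class are densities.

Let $(S_t)$ be a Markov chain on $\{1,\dots,k^*\}$, with any initial law $\mu^*$ and any transition matrix $Q^*$. Let $q_1,\dots,q_{k^*}\in\mathcal K(\beta,L,r,D)$. Given $(S_t)$, suppose that $Z_{1:r}$ has a density bounded by $L$ and that
\begin{equation}\label{eq:switch}
Z_t\mid Z_{1:t-1}\ \sim\ q_{S_t}(Z_{t-r:t-1},\cdot),\qquad t>r .
\end{equation}
The observation $Y_t$ consists of the first $d$ coordinates of $Z_t$. The case $r=0$ is a non parametric HMM, and the case $k^*=1$, $D=d$ is a Markov process of order $r$. When $D>d$, there is also a continuous hidden state.

\begin{theorem}\label{th:rate}
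Let $(Z_t)$ satisfy \eqref{eq:switch} and {\rm(T)}. Consider the prior {\rm(H)} with emissions {\rm(M)}, or with emissions {\rm(G)} if $r\ge1$. There is $t_0>0$ such that, for every $\ell$, we have $d_\ell(\theta)\le\epsilon_n$ a posteriori, where
\[
\epsilon_n=n^{-\frac{\beta}{2\beta+D(r+1)}}(\log n)^{t_0}.
\]
\end{theorem}

Stable Gaussian autoregressions and stable linear Gaussian state space models with non degenerate noises satisfy the assumptions for every $\beta$. They are thus learned at the rate $n^{-1/2+\eta}$ for every $\eta>0$. For marginal densities we have the following consequence.

\begin{corollary}\label{co:marg}
In the setting of Theorem \ref{th:rate}, let $D=d$ and let $(S_t,Y_t)$ be stationary. Assume that either
\begin{itemize}
\item[(a)] $r=0$ and $Q^*$ is irreducible, or
\item[(b)] $k^*=1$, $q_1$ is bounded and the strong mixing coefficients of $(Y_t)$ are summable.
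\end{itemize}
Then for $t_0$ large enough, depending on $\ell$, we have $\|\bar p_\ell^\theta-p_\ell^*\|_1\le\epsilon_n$ a posteriori.
\end{corollary}

For $\ell>r$ this rate is minimax up to the logarithm, as we check at the end of Appendix \ref{ap:rates}. In case (a) with $d=1$, it is the rate obtained by \citet{Ve15b} for a known number of states.

\subsection{The number of hidden states}\label{se:states}

In this section $d=1$ and the data are as in case (a) of Corollary \ref{co:marg}: they come from a stationary irreducible HMM with $k^*$ states and $\beta$-smooth emission densities. We assume that the marginal density is not infinitely smooth, in the following sense:
\begin{itemize}
\item[(R)] there are $b\ge\beta$ and $c>0$ such that $\sup_{\xi\ge T}\big|\int e^{i\xi y}p_1^*(y)\,dy\big|\ge cT^{-b}$ for all $T\ge1$.
\end{itemize}
The Laplace density satisfies these assumptions with $\beta=1$ and $b=2$. For non integer $\beta$, the density proportional to
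\[
\phi(y)\Big\{2+(2^\beta-1)\sum_{j\ge1}2^{-j\beta}\cos(2^jy)\Big\}
\]
satisfies them with $b=\beta$, as is seen by taking $\xi=2^j$.

\begin{theorem}\label{th:states}
Assume {\rm(R)}, let $\zeta=\beta/(b(2\beta+1))$, and consider the emissions {\rm(M)}.
\begin{itemize}
\item[(i)] Under {\rm(H)}, we have $J\ge n^{\zeta/2}/\Lambda$ a posteriori.
\item[(ii)] Under {\rm(F)} with $\pi(k^*)>0$, we have $\Pi(k=k_0\,|Y)\to0$ in probability for every $k_0$ such that $\pi(k_0+1)>0$.
\item[(iii)] Under {\rm(F)} with $\pi(k)\propto\exp(-k^\rho)$ and $b/\beta<\rho\le2$, we have $\max_jn_j\le n^{1-\eta}$ a posteriori, for some $\eta>0$. If $\rho=2$ and $b=\beta$, then a posteriori
\[
n^{1/(4\beta+2)}/\Lambda\ \le\ J\ \le\ k\ \le\ n^{1/(4\beta+2)}\Lambda .
\]
\end{itemize}
\end{theorem}

By (ii), the posterior of $k$ escapes to infinity whenever $\pi$ is positive. If $\pi$ is uniform on $\{1,\dots,k_{\max}\}$ with $k_{\max}\ge k^*$, it concentrates on $k_{\max}$. Under the priors of (iii), discarding small states cannot repair the estimate: the posterior probability that two randomly chosen observations share a state tends to zero. We do not know whether this last conclusion holds under (H).

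The same failure occurs for discrete observations, when $f_j\sim DP(aG_0)$ on the integers. In that case $K$ is at least the number $K^0_n$ of distinct observed values. Theorem \ref{th:split}(i) with $u=K_n^0/k_0$ gives the conclusion of (ii) along every data sequence such that $K_n^0/\log n\to\infty$. This holds in probability for i.i.d.\ data with masses proportional to $\exp(-l^m)$, $0<m<1$, since all values $l\le(\frac12\log n)^{1/m}$ are then observed with probability tending to one.

The number of states can still be recovered from the fitted law. If $Q^*$ is invertible and the emission densities are linearly independent, the kernel $p_2^*(y_1,y_2)$ has rank $k^*$, and the kernels of lower rank form a closed subset of $L_1$. By Corollary \ref{co:marg}, under (H) and (M), the smallest rank of a kernel within $1/\log n$ of $\bar p_2^\theta$ equals $k^*$ a posteriori. This is the principle of the spectral estimator of \citet{Le19}.

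Finally, replacing the mixture emissions by Gaussian ones costs a power of $n$ in the rate, even for i.i.d.\ data.

\begin{theorem}\label{th:gauss}
Assume {\rm(R)} with $b=\beta$, and consider the prior {\rm(H)} with emissions {\rm(G)}. Then a posteriori
\[
n^{-\frac{\beta}{2\beta+2}}/\Lambda\ \le\ \|\bar p_1^\theta-p_1^*\|_1\ \le\ n^{-\frac{\beta}{2\beta+2}}\Lambda .
\]
\end{theorem}

Theorems \ref{th:states} and \ref{th:gauss} are proved in Appendix \ref{ap:states}.

\begin{appendices}

\section{Proof of Lemma \ref{le:mass}: control of the marginal likelihood}\label{ap:mass}

Let $(U_0,\dots,U_s)$ be a Dirichlet vector with $1\le s\le n$ and parameters $a_0\ge0$, $a_1,\dots,a_s>0$, whose sum is at most a constant $\bar a$. For every probability vector $(q_1,\dots,q_s)$,
\begin{equation}\label{eq:dir}
\Pr\big(U_i\ge(1-1/n)q_i,\ 1\le i\le s\big)\ge n^{-Cs}\prod_{i=1}^sa_i .
\end{equation}
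To see this, write $U_i=\Gamma_i/\sum_j\Gamma_j$ with independent Gamma$(a_i)$ variables, and let $\eta=n^{-3}$. The event occurs if $\Gamma_0\le\eta$ and $\Gamma_i\in[q_i+\eta/2,q_i+\eta]$ for $i\ge1$. The first condition has probability at least $c\eta^{\bar a}$. Since $1/\Gamma(a_i)\ge ca_i$, the density of $\Gamma_i$ is at least $ca_i\eta^{\bar a}$ on $[\eta/2,2]$. This gives \eqref{eq:dir}.

For (i), we may make $Q^0$ stochastic by rescaling its rows and adding one entry to each zero row. With probability at least $(c/k)^k$, all of $V_1,\dots,V_k$ lie in $[1/(4k),1/(2k)]$, and then $w_j\ge1/(8k)$ for $j\le k$. Given such a $w$, apply \eqref{eq:dir} to each row $i\le k$, grouping into $U_0$ the states outside the support of $Q^0_{i\cdot}$. The other parameters are at least $\alpha/(8k)$, and the total is $\alpha+\kappa$. The rows are independent given $w$, so (i) follows. Under (F), the same bound follows from \eqref{eq:dir} after conditioning on $k$.

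For (ii), let $\sigma^0$, $v^0_{jc}$ and $z^0_{jc}$ be the emission parameters of $\vartheta$. We may assume $\sum_cv^0_{jc}=1$. The condition $\cost(\vartheta)\le n$ implies $k\le K_\vartheta\le n$, $|z^0_{jc}|\le n$ and $\sigma^0\ge1/n$. The event $\sigma^0\le\sigma\le(1+1/n)\sigma^0$ has prior probability at least $n^{-C}e^{-C/\sigma^0}$. Partition $\R^d$ into cubes of side $n^{-4}$. For such a $\sigma$, for $z$ in the cube containing $z^0_{jc}$ and for $|y|\le n$,
\[
\phi_\sigma(y-z)\ge(1-C/n)\,\phi_{\sigma^0}(y-z^0_{jc}).
\]
This cube has $G_0$-measure at least $n^{-C}\exp(-C|z^0_{jc}|^2)$. Under (G), we require the atom of each $P_j$, $j\le k$, to fall in the corresponding cube. Under (M), we require $P_j$ to give each cube at least $1-1/n$ times its mass under $\sum_cv^0_{jc}\delta_{z^0_{jc}}$, and we use \eqref{eq:dir}.

Together with (i), this defines a set of prior mass at least $e^{-C\cost(\vartheta)}$. On this set, comparing the likelihoods path by path gives $p_n^\theta\ge(1-C/n)^{2n}p_n^\vartheta/(8k)$ on $\mathcal B_n$. Integrating over $\theta$ proves (ii).\hfill$\qed$

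\section{Proof of Lemma \ref{le:complex}: control of the complexity}\label{ap:complex}

A sum $\Sigma$ of independent Bernoulli variables satisfies $\EE e^\Sigma\le e^{2\EE\Sigma}$, so that
\begin{equation}\label{eq:chernoff}
\Pr(\Sigma>2\EE\Sigma+s)\le e^{-s}.
\end{equation}

After integrating out the rows of $Q$, the hidden path can be generated by Pólya urns \citep{TJBB06}. Let $U_1,\dots,U_n$ be i.i.d.\ from $w$ given $w$, and let $X_1=U_1$. Suppose that the chain is at a state from which it has already made $m$ transitions. With probability $m/(\alpha+\kappa+m)$, it repeats one of these transitions, chosen uniformly. Otherwise it makes a \emph{fresh} transition: it stays in place with probability $\kappa/(\alpha+\kappa)$, and moves to the next unused $U_i$ with the remaining probability.

Thus $J$ is at most the number of distinct values among the $U_i$. This number is a sum of independent Bernoulli variables with means $\gamma/(\gamma+m)$, $0\le m<n$. By \eqref{eq:chernoff}, $J\le Cs$ outside an event of probability $e^{-s}$. Draw in advance independent indicators of fresh transitions, indexed by $m<n$ and by the order of first appearance of the state. The first occurrence of any transition is fresh. On $\{J\le Cs\}$, $E$ is therefore bounded by a sum of independent Bernoulli variables of total mean at most $Cs\log n$. The same is true of $K$, by the urn scheme of the $P_j$. Two more applications of \eqref{eq:chernoff} prove (i).

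Let $\mathcal G$ be the event that $Y\in\mathcal B_n$, $E+K\le Cs\log n$, $\sigma\ge n^{-2}$, and
\[
X_t\le n^2,\qquad I_t\le n^2,\qquad|z_{X_tI_t}|\le n\qquad\text{for all }t\le n .
\]
The variables $U_i$ and $I_t$ have geometric tails, $z_{X_tI_t}$ has law $G_0$, and $1/\sigma$ has an exponential tail. Hence
\[
\PP(Y\in\mathcal B_n,\ \mathcal G^c)\le3e^{-s}+Cne^{-cn^2}\le4e^{-s}.
\]
Given $\theta$, the density of the complete data is
\[
p^\theta(X,I,Y)=\mu_{X_1}\prod_{t<n}Q_{X_tX_{t+1}}\prod_{t\le n}v_{X_tI_t}\,\phi_\sigma(Y_t-z_{X_tI_t}).
\]
On $\mathcal G$, this expression does not decrease if we replace $\mu$ by $\delta_{X_1}$, $Q$ and $v$ by the empirical conditional frequencies, and $\sigma$ by $\min(\sigma,2n)$. Rounding the bandwidth and the $K$ locations in use to a grid of mesh $n^{-9}$ then changes its logarithm by $O(1)$, because the partial derivatives of each $\log\phi_\sigma(Y_t-z)$ are $O(n^8)$.

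The resulting parameter is described by $O(E+K)$ labels, counts and grid points, each with at most $n^C$ possible values. Its complete data density thus belongs to a deterministic family of at most $e^{Cs\log^2n}$ sub-probability densities. Let $q$ be their average. On $\mathcal G$ we have $p^\theta(X,I,Y)\le e^{Cs\log^2n}q(X,I,Y)$. Applying \eqref{eq:dp} conditionally on $\theta$ proves (ii) for the $Y$-marginal of $q$.\hfill$\qed$

\section{Approximation by sparse hidden Markov models}\label{ap:approx}

\begin{lemma}\label{le:approx}
Let $\mu^*$, $Q^*$ and $q_1,\dots,q_{k^*}$ be as in Section \ref{se:holder}. Put $N=D(r+1)$ and $\sigma=n^{-1/(2\beta+N)}$, and let $A$ be a power of $\log n$. For $n$ large, there are a power $A'\ge A$ of $\log n$ and functions $\tilde q_j\ge0$ such that, for $|x|\le A$,
\begin{equation}\label{eq:qtilde}
\sup_{|z|\le A'}\Big|\frac{\tilde q_j(x,z)}{q_j(x,z)}-1\Big|\le\sigma^\beta\Lambda,
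\qquad\int_{|z|\le A'}\tilde q_j(x,z)\,dz\ge1-Cn^{-2}.
\end{equation}
Moreover, there is a finite model $\vartheta$ on $\R^D$, of cost at most $\sigma^{-N}\Lambda$, each of whose states carries a label in $\{1,\dots,k^*\}$, such that the joint density of the labels and the observations satisfies
\begin{equation}\label{eq:lower}
p^\vartheta(s_{1:n},z_{1:n})\ge\Lambda^{-1}\mu^*_{s_1}\prod_{t<n}Q^*_{s_ts_{t+1}}\prod_{t>r}\tilde q_{s_t}(z_{t-r:t})
\end{equation}
whenever $\max_t|z_t|\le A$. If $r=0$, this model has $k^*$ states. If $r\ge1$, each of its emission densities is a single Gaussian density.
\end{lemma}

The next state of an HMM cannot depend on the value of the last observation. The proof gets around this by storing in the state $r$ noisy copies of each observation, one for each later time at which it is needed. Given these copies, the observation is still Gaussian. The blurring which they cause is compensated in advance by deconvolution.

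\begin{proof}
\emph{Step 1: deconvolution.} We omit the index $j$ and put $\tau=\sqrt2\sigma$. By (K2), we can choose $A'$ such that $\int_{|z|>A'-2}q(x,z)\,dz\le n^{-2}$ for $|x|\le A+2$.

Convolution with $\phi$ is a bijection of the space of polynomials of degree at most $\lfloor\beta\rfloor$ on $\R^N$, and point evaluations span the dual of this space. Hence there is a fixed, finitely supported signed measure $\nu$ such that, for all these polynomials $P$,
\begin{equation}\label{eq:nu}
\iint P(e+e')\,\phi(e')\,de'\,\nu(de)=P(0).
\end{equation}
In particular $\nu$ has mass $1$. Let $\bar g(v)=\int q(v+\tau e)\,\nu(de)$. Let $g$ equal $\bar g$ on the set $\{|x|\le A+1,\,|z|\le A'+1\}$ and vanish elsewhere. On this set, (K1) shows that $e^{-\Lambda}\le q\le e^\Lambda$ and that $\bar g/q\to1$ uniformly. Thus $0\le g\le e^\Lambda$.

We have $\int\bar g(x,z)\,dz=1$, and $\int_{|z|>A'-1}|\bar g(x,z)|\,dz\le Cn^{-2}$ for $|x|\le A+1$. For these $x$ it follows that
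\begin{equation}\label{eq:gmass}
1-Cn^{-2}\le\int_{|z|\le A'-1}g(x,z)\,dz\le\int g(x,z)\,dz\le1+Cn^{-2},
\end{equation}
and the last inequality holds for every $x$. Define $\tilde q=\phi_\tau*g$. As $\phi_\tau$ has mass $o(n^{-2})$ outside the unit ball, \eqref{eq:gmass} gives the second bound in \eqref{eq:qtilde}.

Now let $v=(x,z)$ with $|x|\le A$ and $|z|\le A'$. By (K1), there is $\eta=1/\Lambda$ such that $|\log q(v+e)-\log q(v)|\le1$ for $|e|\le\eta$. On this ball, the function $e\mapsto q(v+e)/q(v)$ has $\beta$-Hölder norm at most $\Lambda$. It therefore equals $P_v(e)+O(\Lambda|e|^\beta)$, where $P_v$ is its Taylor polynomial, $P_v(0)=1$, and the coefficients of $P_v$ are bounded by $\Lambda$. In the convolution $\phi_\tau*g(v)$, and in the corresponding integral of $q(v)P_v$, the Gaussian displacements larger than $\eta/2$ contribute at most $\exp(\Lambda-c\eta^2/\tau^2)$. This is $o(\tau^\beta q(v))$, since $\tau$ is a negative power of $n$. By \eqref{eq:nu}, $\tilde q(v)=q(v)(1+O(\tau^\beta\Lambda))$, which is the first bound in \eqref{eq:qtilde}.

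\emph{Step 2: discretization.} Let $\delta=\sigma/\log n$ and $\GG=\delta\mathbb Z^D$. By Poisson summation, in any fixed dimension $m$ and uniformly in $v$ and $\varsigma\ge\sigma/\sqrt2$,
\begin{equation}\label{eq:poisson}
\sum_{u\in\delta\mathbb Z^m}\delta^m\phi_\varsigma(v-u)=1+o(n^{-2}).
\end{equation}
Define $T_j=\delta^D\,\phi_\sigma*g_j$ on $\GG^{r+1}$. By \eqref{eq:gmass} and \eqref{eq:poisson},
\begin{equation}\label{eq:Trow}
\sum_{z\in\GG}T_j(x,z)\le1+Cn^{-2}\qquad\text{for all }x\in\GG^r .
\end{equation}
The identity
\[
\phi_\sigma(v-u)\phi_\sigma(u-v')=\phi_\tau(v-v')\,\phi_{\sigma/\sqrt2}\big(u-(v+v')/2\big)
\]
and \eqref{eq:poisson} give $\sum_u\delta^{Dr}\phi_\sigma(v-u)T_j(u)=(1+o(n^{-2}))\tilde q_j(v)$. The terms with $|v-u|>\sigma B$ contribute at most $e^{\Lambda-B^2/4}$. We take for $B$ a large enough power of $\log n$. Then, if all $r+1$ blocks of $v$ have norm at most $A$,
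\begin{equation}\label{eq:local}
\sum\nolimits'\delta^{Dr}\phi_\sigma(v-u)T_j(u)\ge(1-Cn^{-2})\,\tilde q_j(v),
\end{equation}
where $\sum'$ runs over the $u\in\GG^{r+1}$ each of whose blocks is within $\sigma B$ of the corresponding block of $v$.

Let $\GG_A=\{u\in\GG:|u|\le A+1\}$. If $r=0$, the model with initial law $\mu^*$, transition matrix $Q^*$ and emissions $(1-1/n)\sum_{u\in\GG_A}T_j(u)\phi_\sigma(\cdot-u)$ has the required properties.

\emph{Step 3: the hidden chain for $r\ge1$.} A \emph{letter} is a tuple $u=(u^0,\dots,u^r)\in\GG_A\times\GG^r$ such that $|u^i-u^0|\le2\sigma B$ for all $i$. There are at most $\sigma^{-D}\Lambda$ letters. A product of Gaussian densities is proportional to a Gaussian density, so that
\[
\psi_u(z):=\phi_\sigma(z-u^0)\prod_{i=1}^r\delta^D\phi_\sigma(z-u^i)=\lambda(u)\,\phi_{\sigma/\sqrt{r+1}}(z-\bar u),
\]
where $\bar u$ is the mean of $u^0,\dots,u^r$ and $\lambda(u)=\int\psi_u$. By \eqref{eq:poisson}, the sum of $\lambda(u)$ over the letters with a given $u^0$ is at most $1+Cn^{-2}$.

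A state of $\vartheta$ consists of a label $j$ and a word $u_1\cdots u_m$ of letters, $1\le m\le r$. Its emission density is $\phi_{\sigma/\sqrt{r+1}}(\cdot-\bar u_m)$. The initial weight of the state with label $j$ and single letter $u$ is $(1-1/n)\mu_j^*\lambda(u)/|\GG_A|$. A transition replaces $j$ by $j'$, appends a letter $u$, and deletes the first letter if $m=r$. Its weight is
\[
(1-1/n)\,Q^*_{jj'}\,\lambda(u)\times
\begin{cases}
1/|\GG_A|&\text{if }m<r,\\
T_{j'}(u_1^r,u_2^{r-1},\dots,u_r^1,u^0)&\text{if }m=r.
\end{cases}
\]
By \eqref{eq:Trow}, these weights are substochastic for $n$ large. There are at most $\sigma^{-Dr}\Lambda$ states, each with at most $\sigma^{-D}\Lambda$ successors, and all locations have norm at most $A+2$. Hence $\cost(\vartheta)\le\sigma^{-N}\Lambda$.

By construction, $p^\vartheta(s_{1:n},z_{1:n})$ equals
\[
\frac{(1-1/n)^n}{|\GG_A|^r}\,\mu^*_{s_1}\prod_{t<n}Q^*_{s_ts_{t+1}}
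\sum_{u_1,\dots,u_n}\ \prod_{t\le n}\psi_{u_t}(z_t)\prod_{t>r}T_{s_t}(u^r_{t-r},\dots,u^1_{t-1},u^0_t).
\]
Keep only the terms in which $|u_t^i-z_t|\le\sigma B$ for all $t$ and $i$. All such tuples are letters, since $|z_t|\le A$. Among the factors $T$, the variable $u_t^i$ occurs only in the one of time $t+i$, so the restricted sum factorizes. Each time $t>r$ contributes the left side of \eqref{eq:local} at $v=z_{t-r:t}$. Each variable $u_t^0$ with $t\le r$ contributes at least $\delta^{-D}/2\ge|\GG_A|/\Lambda$. At most $2r^2$ other variables occur in no factor $T$, and each contributes at least $1/2$. This proves \eqref{eq:lower}.
\end{proof}

\section{Proofs of Theorems \ref{th:cons} and \ref{th:rate} and of Corollary \ref{co:marg}}\label{ap:rates}

We apply Lemma \ref{le:approx} with $A=(\log n)^{2L}$. By (T), $\max_{t\le n}|Z_t|\le A$ with probability tending to one.

\begin{proof}[Proof of Theorem \ref{th:rate}]
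For $t>r$, let
\[
\xi_t=\log\frac{q_{S_t}}{\tilde q_{S_t}}(Z_{t-r:t})\;\mathbf 1\{|Z_{t-r:t-1}|\le A,\ |Z_t|\le A'\}.
\]
By \eqref{eq:qtilde}, $|\xi_t|\le\sigma^\beta\Lambda$. Since $-\log y\le1-y+(1-y)^2$ for $y\ge1/2$, \eqref{eq:qtilde} also gives
\[
\EE^*(\xi_t\,|\,S,Z_{1:t-1})\le Cn^{-2}+\sigma^{2\beta}\Lambda .
\]
By Chebyshev's inequality for martingales, $\sum_t\xi_t\le n\sigma^{2\beta}\Lambda=\sigma^{-N}\Lambda$ with probability tending to one. In view of \eqref{eq:lower}, the same bound holds for $\log(p^*/p^\vartheta)(S_{1:n},Z_{1:n})$.

Keeping the first $d$ coordinates of the locations turns $\vartheta$ into a finite model for $Y$, without increasing its cost. By \eqref{eq:dp}, there is $\Delta=\sigma^{-N}\Lambda\ge\cost(\vartheta)$ such that
\begin{equation}\label{eq:regret}
P^*\big(p_n^*(Y)>e^\Delta p_n^\vartheta(Y)\big)\to0 .
\end{equation}
As $\sigma^{-N}/n=n^{-2\beta/(2\beta+N)}$, Theorem \ref{th:oracle} gives the result.
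\end{proof}

\begin{proof}[Proof of Corollary \ref{co:marg}]
By \eqref{eq:L1}, it suffices to show that $\|\bar p^*_\ell-p^*_\ell\|_1=O_P(n^{-1/2}\Lambda)$.

In case (a), let $\nu_t$ be the law of $S_{t+1}$ given $Y_{1:t}$, and let $\bar\nu$ be the average of $\nu_0,\dots,\nu_{n-\ell}$. The vectors $\nu_t-\nu_{t-1}Q^*$ are bounded martingale differences, so that $\bar\nu(I-Q^*)=O_P(n^{-1/2})$. By irreducibility, $I-Q^*$ is injective on the row vectors with zero sum. Hence $\|\bar p^*_\ell-p^*_\ell\|_1\le\|\bar\nu-\mu^*\|_1=O_P(n^{-1/2})$.

In case (b), the first $r$ terms of the average contribute $O(1/n)$ in $L_1$. For $t\ge r$ and fixed $y$, $p^*_{t,\ell}(y)$ is a function of $Y_{t-r+1:t}$, bounded by $\|q_1\|_\infty^\ell$ and with mean $p_\ell^*(y)$. By the covariance inequality for strongly mixing sequences, the average of these terms has variance $O(1/n)$, uniformly in $y$. The region $\max_i|y_i|\le A$ therefore contributes at most $n^{-1/2}\Lambda$ to the expected $L_1$ distance. Its complement contributes at most $2\ell P^*(|Y_1|>A)=o(1/n)$.
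\end{proof}

\begin{proof}[Proof that the rate of Corollary \ref{co:marg} is minimax]
Let $N=d(r+1)$. Let $\psi$ be a non zero smooth function with compact support in $(0,1)^N$, whose integral in each coordinate is zero. Divide $[0,1]^N$ into cubes of side $\delta\asymp n^{-1/(2\beta+N)}$, with lower corners $v_i$. For $\omega\in\{-1,1\}^{\delta^{-N}}$, set
\[
p_\omega(v)=\phi(v)+c\,\delta^\beta\sum_i\omega_i\,\psi\big((v-v_i)/\delta\big),\qquad q_\omega(x,z)=p_\omega(x,z)/\phi(x).
\]
The marginals of $p_\omega$ on the first $r$ blocks and on the last $r$ blocks are standard Gaussian. Thus the stationary process with kernel $q_\omega$ has $p^*_{r+1}=p_\omega$. For $c$ small, $q_\omega(x,z)/\phi(z)$ lies in $[1/2,2]$, and these processes satisfy the assumptions of case (b) with constants independent of $n$ and $\omega$. For $r=0$ they also satisfy those of case (a).

Changing one sign $\omega_i$ changes $p_\omega$ on one cube, by an amount of order $\delta^{\beta+N}$ in $L_1$. The Kullback--Leibler divergence between the two laws of $Y_{1:n}$ is $O(n\delta^{2\beta+N})=O(1)$. By Assouad's lemma, every estimator of $p^*_{r+1}$ has maximal $L_1$ risk at least a constant times $\delta^\beta$. Marginalization extends the bound to all $\ell>r$.
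\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
Let $\iota_r=KL(p^*_{r+1},p^*_r\otimes\phi)$. By stationarity and convexity, $\iota_r$ is non decreasing, and $KL(p^*_n,\phi^{\otimes n})=\sum_{r<n}\iota_r$. Hence $\iota_r$ has a finite limit $\iota$. Fix $\epsilon>0$. By the Donsker--Varadhan formula, there are $r\ge1$ and a smooth compactly supported $\psi$ such that
\[
\EE^*\psi(Y_{1:r+1})-\log\int e^\psi\,(p^*_r\otimes\phi)\ge\iota-\epsilon^2 .
\]
Let $q(x,\cdot)$ be the density proportional to $\phi\,e^{\psi(x,\cdot)}$. This kernel belongs to $\mathcal K(1,L',r,d)$ for some $L'$. By Jensen's inequality, $\EE^*\log\{q(Y_{1:r+1})/\phi(Y_{r+1})\}\ge\iota-\epsilon^2$.

The density $p'(y)=\phi(y_{1:r})\prod_{t>r}q(y_{t-r:t})$ therefore satisfies $KL(p_n^*,p')\le n\epsilon^2+r\iota$. The negative part of $\log(p_n^*/p')$ has expectation at most $1$, so that $P^*(p_n^*>e^{n\epsilon}p')\le\epsilon+o(1)$. By Lemmas \ref{le:mass} and \ref{le:approx}, $m_n\ge e^{-o(n)}p'$ when $\max_t|y_t|\le A$. As $\epsilon$ is arbitrary,
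\[
P^*\big(m_n\ge e^{-cn}p_n^*\big)\to1\qquad\text{for every }c>0 .
\]

Let $\hat g$ be the average of $g(Y_{t+1:t+\ell})$ over $0\le t\le n-\ell$. Under each $\theta$, the quantity $(n-\ell+1)(\hat g-\int g\,\bar p^\theta_\ell)$ is a sum of $\ell$ martingales with bounded increments. By Azuma's inequality, the event $|\hat g-\int g\,\bar p^\theta_\ell|>\eta/2$ has exponentially small $\PP$-probability. By \eqref{eq:transfer}, its complement holds a posteriori. Finally $\hat g\to\int g\,p^*_\ell$ by the ergodic theorem.
\end{proof}

\section{Proofs of Theorems \ref{th:states} and \ref{th:gauss}}\label{ap:states}

By \eqref{eq:regret} and Lemma \ref{le:mass}, $P^*(m_n\ge e^{-R_n}p_n^*)\to1$, where
\[
R_n=n^{1/(2\beta+1)}\Lambda\ \text{ under (M)},\qquad R_n=n^{2/(2\beta+2)}\Lambda\ \text{ under (G)}.
\]
Under (M) this holds for both (H) and (F), since the finite model has $k^*$ states. Under (G), we regard the emission densities as transition densities of order $r=1$. By \eqref{eq:transfer}, an event holds a posteriori as soon as its complement has $\PP$-probability $O(e^{-2R_n})$.

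In particular, at most $R_n$ of the noise variables satisfy $|e_t|>\log n$ a posteriori. Indeed, the complement has $\PP$-probability at most $\{n\Pr(|e_1|>\log n)\}^{R_n}$.

Next we bound the number of data points in small sets. Under $P^*$ and given $(S_t)$, the observations are independent with bounded densities. With probability tending to one, for $\ell\in\{1,2\}$ and all $\delta>0$, every cube of side $\delta$ in $\R^\ell$ then contains at most $C(n\delta^\ell+\log n)$ of the vectors $Y_{t+1:t+\ell}$. To see this, apply \eqref{eq:chernoff} separately to even and odd $t$, and take a union bound over the dyadic cubes with side in $[1/n,1]$ which meet $[-n,n]^\ell$.

Apart from $R_n$ exceptions, each observation is within $\sigma\log n$ of the location of its cluster. Hence, a posteriori and for all $j$,
\begin{equation}\label{eq:cover}
n_j\le R_n+CK_j(n\sigma+1)\log n,\qquad n\le R_n+CK(n\sigma+1)\log n .
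\end{equation}
Under (G), clusters are states. Considering pairs of consecutive observations gives in the same way
\begin{equation}\label{eq:cover2}
n-1\le2R_n+CE(n\sigma^2+1)\log^2n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:states}]
We first show that the bandwidth is small. Let $\epsilon=\sqrt{R_n/n}$. By (R), there is a deterministic $\xi\ge c\epsilon^{-1/b}$ such that $|\int e^{i\xi y}p_1^*(y)\,dy|\ge6\epsilon$. Let $\hat\chi=n^{-1}\sum_te^{i\xi Y_t}$. Under $P^*$, the frequencies of the states are $\mu^*+O_P(n^{-1/2})$, and the observations are independent given the states. Hence $|\hat\chi|\ge5\epsilon$ with probability tending to one.

Under $\PP$, given $\sigma$ and the locations $z_{X_tI_t}$, the terms of $\hat\chi$ are independent, with means of modulus $e^{-\sigma^2\xi^2/2}$. By Hoeffding's inequality,
\[
\PP\big(|\hat\chi|>e^{-\sigma^2\xi^2/2}+4\epsilon\big)\le4e^{-4R_n}.
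\]
Thus $e^{-\sigma^2\xi^2/2}\ge\epsilon\ge n^{-1/2}$ a posteriori. Since $\zeta<1$, it follows from this and \eqref{eq:cover} that, a posteriori,
\begin{equation}\label{eq:K}
\sigma\le n^{-\zeta}\Lambda\qquad\text{and}\qquad K\ge u_n:=n^\zeta/\Lambda .
\end{equation}

For (i), apply Theorem \ref{th:split}(ii) with $u=u_n$ and $j_0=\lfloor c\sqrt{u_n/\log n}\rfloor$, for $c$ small.

For (ii), note that $k=k_0$ and $K\ge u_n$ imply $\max_jK_j\ge u_n/k_0$, and apply Theorem \ref{th:split}(i).

For (iii), the tail of $\pi$ gives $k\le CR_n^{1/\rho}$ a posteriori. Since $\rho\le2$, we have $\pi(k)/\pi(k+1)\le e^{Ck}$. Apply Theorem \ref{th:split}(i) with $u=C'k_0\log n$, for $C'$ large, and sum over $k_0$. This shows that $\max_jK_j\le C'k\log n$ a posteriori. By \eqref{eq:cover} and \eqref{eq:K},
\[
\max_j\frac{n_j}n\le\frac{R_n}n+\Lambda\,n^{(1/\rho-\beta/b)/(2\beta+1)},
\]
and both terms decrease like a power of $n$. If $\rho=2$ and $b=\beta$, then $\zeta=1/(2\beta+1)$ and $k\le n^{\zeta/2}\Lambda$. The lower bound on $J$ follows from $u_n\le K\le J\max_jK_j\le C'Jk\log n$.
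\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
The upper bound follows from Theorem \ref{th:rate} with $r=1$, from \eqref{eq:L1}, and from the bound on $\|\bar p_1^*-p_1^*\|_1$ in case (a) of Corollary \ref{co:marg}.

For the lower bound, Lemma \ref{le:complex}(i) with $s=2R_n$ gives $E\le CR_n\log n$ a posteriori. By \eqref{eq:cover2}, $\sigma\ge\sigma_n:=n^{-1/(2\beta+2)}/\Lambda$ a posteriori. The density $\bar p_1^\theta$ is a mixture of translates of $\phi_\sigma$. At frequencies $\xi\ge T=(\log n)/\sigma_n$, its Fourier transform therefore has modulus at most $e^{-(\log n)^2/2}$. By (R),
\[
\|\bar p_1^\theta-p_1^*\|_1\ge cT^{-\beta}-e^{-(\log n)^2/2}\ge n^{-\beta/(2\beta+2)}/\Lambda .\qedhere
\]
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem[Alexandrovich et al.(2016)]{AHL16} G.~Alexandrovich, H.~Holzmann and A.~Leister. Nonparametric identification and maximum likelihood estimation for hidden Markov models. \emph{Biometrika}, 103, 2016.

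\bibitem[Barron(1988)]{Ba88} A.~R. Barron. The exponential convergence of posterior probabilities with implications for Bayes estimators of density functions. Technical report, University of Illinois, 1988.

\bibitem[Beal et al.(2002)]{BGR02} M.~J. Beal, Z.~Ghahramani and C.~E. Rasmussen. The infinite hidden Markov model. \emph{Advances in Neural Information Processing Systems}, 14, 2002.

\bibitem[Cai et al.(2021)]{CCB21} D.~Cai, T.~Campbell and T.~Broderick. Finite mixture models do not reliably learn the number of components. \emph{International Conference on Machine Learning}, 2021.

\bibitem[Chen et al.(2025)]{CFK25} Y.~Chen, C.-D. Fuh and C.-L.~M. Kao. Determine the number of states in hidden Markov models via marginal likelihood. \emph{J. Mach. Learn. Res.}, 26(58), 2025.

\bibitem[Fox et al.(2011)]{FSJW11} E.~B. Fox, E.~B. Sudderth, M.~I. Jordan and A.~S. Willsky. A sticky HDP-HMM with application to speaker diarization. \emph{Ann. Appl. Stat.}, 5, 2011.

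\bibitem[Gassiat et al.(2016)]{GCR16} E.~Gassiat, A.~Cleynen and S.~Robin. Inference in finite state space non parametric hidden Markov models and applications. \emph{Stat. Comput.}, 26, 2016.

\bibitem[Gassiat and Rousseau(2014)]{GR14} E.~Gassiat and J.~Rousseau. About the posterior distribution in hidden Markov models with unknown number of states. \emph{Bernoulli}, 20, 2014.

\bibitem[Ghosal and van der Vaart(2007)]{GV07} S.~Ghosal and A.~van der Vaart. Convergence rates of posterior distributions for noniid observations. \emph{Ann. Statist.}, 35, 2007.

\bibitem[Han et al.(2024)]{HJW24} Y.~Han, T.~Jiang and Y.~Wu. Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. \emph{Conference on Learning Theory}, 2024.

\bibitem[Kruijer et al.(2010)]{KRV10} W.~Kruijer, J.~Rousseau and A.~van der Vaart. Adaptive Bayesian density estimation with location-scale mixtures. \emph{Electron. J. Stat.}, 4, 2010.

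\bibitem[Lehéricy(2019)]{Le19} L.~Lehéricy. Consistent order estimation for nonparametric hidden Markov models. \emph{Bernoulli}, 25, 2019.

\bibitem[Lehéricy(2021)]{Le21} L.~Lehéricy. Nonasymptotic control of the MLE for misspecified nonparametric hidden Markov models. \emph{Electron. J. Stat.}, 15, 2021.

\bibitem[Miller and Harrison(2013)]{MH13} J.~W. Miller and M.~T. Harrison. A simple example of Dirichlet process mixture inconsistency for the number of components. \emph{Advances in Neural Information Processing Systems}, 26, 2013.

\bibitem[Moss and Rousseau(2024)]{MR24} D.~Moss and J.~Rousseau. Efficient Bayesian estimation and use of cut posterior in semiparametric hidden Markov models. \emph{Electron. J. Stat.}, 18, 2024.

\bibitem[Sart(2014)]{Sa14} M.~Sart. Estimation of the transition density of a Markov chain. \emph{Ann. Inst. Henri Poincaré Probab. Stat.}, 50, 2014.

\bibitem[Shen et al.(2013)]{STG13} W.~Shen, S.~T. Tokdar and S.~Ghosal. Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika}, 100, 2013.

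\bibitem[Tang and Ghosal(2007)]{TG07} Y.~Tang and S.~Ghosal. Posterior consistency of Dirichlet mixtures for estimating a transition density. \emph{J. Statist. Plann. Inference}, 137, 2007.

\bibitem[Teh et al.(2006)]{TJBB06} Y.~W. Teh, M.~I. Jordan, M.~J. Beal and D.~M. Blei. Hierarchical Dirichlet processes. \emph{J. Amer. Statist. Assoc.}, 101, 2006.

\bibitem[Vernet(2015a)]{Ve15a} E.~Vernet. Posterior consistency for nonparametric hidden Markov models with finite state space. \emph{Electron. J. Stat.}, 9, 2015.

\bibitem[Vernet(2015b)]{Ve15b} E.~Vernet. Non parametric hidden Markov models with finite state space: posterior concentration rates. arXiv:1511.08624, 2015.

\bibitem[Walker(2004)]{Wa04} S.~Walker. New approaches to Bayesian consistency. \emph{Ann. Statist.}, 32, 2004.

\bibitem[Zhang(2006)]{Zh06} T.~Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.}, 34, 2006.

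\end{thebibliography}

\end{document}
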